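\documentclass[12pt]{amsart}

\title[A short proof of $L$-smooth factorization]{A short proof of $L$-smooth factorization for Noetherian $F$-finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=2.5cm]{geometry}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{con}[defi]{Construction}
\newtheorem{rem}[defi]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\stacks}[2]{\cite[\href{https://stacks.math.columbia.edu/tag/#2}{#1 #2}]{stacks-project}}

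\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blickle and Fink that every map of Noetherian $F$-finite rings is the composite of an $L$-smooth map to a Noetherian $F$-finite ring and a surjection. After adjoining finitely many variables to the source, we take as the middle ring the ordinary inverse limit of the Frobenius twists of the target. We show directly that this works over any Noetherian $F$-finite base, so that no reduction to regular rings and no derived rings are needed. Gabber's theorem on quotients of regular rings is not used, and is recovered as a special case.
\end{abstract}

\maketitle

\section{Introduction}
An $\FF_p$-algebra is \emph{$F$-finite} if it is a finite module over its subring of $p$-th powers. For Noetherian rings, this condition is often a good substitute for finite generation over a field. A basic instance is Gabber's theorem that such a ring is a homomorphic image of a regular $F$-finite ring \cite[Remark 13.6]{Gab04}, which underlies the construction of canonical dualizing complexes in \cite{BBST26}.

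Blickle and Fink \cite{BF25}, following a suggestion of Bhatt, extended Gabber's theorem from rings to ring maps. They call a map $R\to T$ \emph{$L$-smooth} if $L_{T/R}\simeq\Omega_{T/R}[0]$ and the $T$-module $\Omega_{T/R}$ is finitely generated and projective. The purpose of this note is to give a simpler proof of their main result \cite[Theorem 1.1]{BF25}, which appears below as Theorem \ref{maintheorem}.

\begin{thm}[Blickle--Fink]
\label{introthm}
Let $f:R\to S$ be a homomorphism of Noetherian $F$-finite $\FF_p$-algebras. Then there is a commutative triangle
\[
\begin{tikzcd}
 & {T} \arrow[rd, "\psi"] & \\
{R} \arrow[ru, "\varphi"] \arrow[rr, "f"] & & {S}
\end{tikzcd}
\]
with $T$ Noetherian and $F$-finite, $\varphi$ an $L$-smooth map, and $\psi$ a surjection.
\end{thm}

We know of two earlier proofs, and both first treat a special class of base rings. In \cite{BF25}, Gabber's construction is used to exhibit $f$ as a base change of a map $R'\to S'$ of regular rings, which is then factored through a completion of $R'\otimes_{\FF_p}S'$. That tensor product need not be Noetherian. The analysis of its completion draws on Andr\'e's characterization of regular maps, Grothendieck's structure and flatness theorems for formally smooth algebras, Quillen's finiteness theorem for cotangent complexes, and Morrow's work on pro Tor-unital ideals \cite{Mor18}.

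The second proof, due to Fink \cite[Theorem B and Corollary D]{Fin25}, is the closest to ours. He passes to a polynomial ring $P$ over $R$ such that the relative Frobenius of $P\to S$ is surjective, and introduces the tower
\[
\cdots\longrightarrow S\otimes_{P,F^2}P\longrightarrow S\otimes_{P,F}P\longrightarrow S
\]
as a relative form of Gabber's construction. We take both of these steps from him. The issue is then whether base change along the Frobenius of $P$ commutes with the limit of the tower. Fink works with derived rings, first over a base for which derived Frobenius base change preserves limits, such as a regular $F$-finite ring, and obtains the general case by base change. His theorem also covers animated and non-Noetherian rings, which we do not consider.

Our observation is that, for Theorem \ref{introthm}, the ordinary limit $T$ of the ordinary tower already works, however singular $P$ may be. The point is to prove \emph{first} that $T$ is Noetherian and adically complete, which requires no flatness. The Frobenius base change of $T$ is then a finite $T$-module, hence complete, and this completeness is exactly the required commutation with the limit. Thus the relative theorem is proved by an argument of about the size of Gabber's absolute one. Apart from the textbook facts (A)--(C) listed next, everything needed for Theorem \ref{introthm} is proved here.

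\subsection*{Notation and Conventions}
All rings are commutative unital $\FF_p$-algebras, and $F$ is the Frobenius endomorphism. Limits, and tensor products without a superscript $L$, are underived. Complete means complete and separated. For an ideal $J$, we write $J^{[p^e]}$ for the ideal generated by the $p^e$-th powers of its elements, or equivalently of any set of generators. We use the following facts.

\begin{enumerate}
\item[(A)] If a ring $A$ is $J$-adically complete for a finitely generated ideal $J$ and $A/J$ is Noetherian, then $A$ is Noetherian, and every finite $A$-module is $J$-adically complete; see \stacks{Lemma}{05GH} and \cite[Proposition 10.13]{AM69}.
\item[(B)] A local map $(A,\fm)\to B$ of Noetherian local rings is flat if $B/\fm^kB$ is flat over $A/\fm^k$ for all $k\ge1$; see \cite[Theorem 22.3]{Mat86}.
\item[(C)] Every $A$-algebra $B$ has a \emph{resolution}, that is, a simplicial $A$-algebra $Q_\bullet$ with polynomial terms and an augmentation $Q_\bullet\to B$ that is a quasi-isomorphism. The cotangent complex $L_{B/A}$ is computed by $\Omega_{Q_\bullet/A}\otimes_{Q_\bullet}B$, and a map between two resolutions of $B$ induces a quasi-isomorphism of these complexes. Ring maps $A\to B\to C$ give a fiber sequence $L_{B/A}\otimes^L_BC\to L_{C/A}\to L_{C/B}$; see \cite[II.1.2 and II.2.1]{Ill71}.
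\end{enumerate}

\subsection*{Outline}
Section 2 recalls Frobenius twists and the reason why a map of Noetherian rings with bijective relative Frobenius has acyclic cotangent complex.

Section 3 contains the main step, the analysis of the limit of the tower; see Proposition \ref{limit}.

Section 4 deduces Theorem \ref{introthm} by adjoining variables; see Theorem \ref{maintheorem}.

\section{$L$-smoothness of relatively perfect maps}
Fix a ring $P$. For a $P$-algebra $A$ and $e\ge0$, the \emph{$e$-th Frobenius twist} of $A$ is the base change
\[
A^{(e)}=A\otimes_{P,F^e}P,
\]
regarded as a $P$-algebra through the second factor. Thus $ra\otimes 1=a\otimes r^{p^e}$ for $r\in P$ and $a\in A$. We identify $A^{(0)}$ with $A$, and $(A^{(d)})^{(e)}$ with $A^{(d+e)}$ by $(a\otimes r)\otimes r'\mapsto a\otimes r^{p^e}r'$. The \emph{relative Frobenius} is the map of $P$-algebras
\[
F_{A/P}:A^{(1)}\longrightarrow A,\qquad a\otimes r\longmapsto ra^p.
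\]
It is natural in $A$.

\begin{defi}
A $P$-algebra $A$ is \emph{relatively perfect} if $F_{A/P}$ is bijective, and \emph{relatively semiperfect} if $F_{A/P}$ is surjective.
\end{defi}

The twists of $A$ form a tower of $P$-algebras with transition maps
\[
\pi_e:A^{(e+1)}\longrightarrow A^{(e)},\qquad a\otimes r\longmapsto a^p\otimes r.
\]
Each transition map is both a twist of $F_{A/P}$ and a relative Frobenius in its own right:
\begin{equation}
\label{transition}
\pi_e=(F_{A/P})^{(e)}=F_{A^{(e)}/P}.
\end{equation}
Indeed, all three maps are $P$-linear and send $a\otimes1$ to $a^p\otimes1$. Moreover, if $z\in A^{(e+1)}$ has image $\bar z\in A^{(1)}$ under the transition maps, then
\begin{equation}
\label{power}
\bar z\otimes1=z^{p^e}\qquad\text{in }(A^{(1)})^{(e)}=A^{(e+1)}.
\end{equation}
Indeed, both sides are additive in $z$, and for $z=a\otimes r$ both equal $a^{p^e}\otimes r^{p^e}$.

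The next proposition is known. Its flatness assertion follows from \cite[Chapitre 0, 19.7.1 and 21.2.7]{EGAIV}, as noted in \cite[Section 3]{Fin25}; see also \cite{And93,Dum95} for deductions of flatness from properties of the relative Frobenius. The argument for the cotangent complex is the standard one; see \cite[Lemma 6.5.13]{GR03} and \cite[Corollary 3.8]{Bha12}. We prove both parts, to make clear that no deep result enters here.

\begin{prop}
\label{acyclic}
Let $P\to T$ be a relatively perfect map of Noetherian rings. Then $T$ is flat over $P$, and $L_{T/P}$ is acyclic.
\end{prop}
\begin{proof}
By \eqref{transition}, the transition maps give isomorphisms of $P$-algebras $T^{(e)}\cong T$ for all $e$. Let $\fq\subset T$ be a prime lying over $\fp\subset P$, let $k\ge1$, and put $C=P_\fp/\fp^kP_\fp$. Choose $e$ with $p^e\ge k$. The map $P\to C$, $r\mapsto r^{p^e}$, kills $\fp$ and sends $P\setminus\fp$ to units, so it factors through the residue field $\kappa(\fp)$. Therefore
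\[
T\otimes_PC\cong T^{(e)}\otimes_PC\cong\bigl(T\otimes_P\kappa(\fp)\bigr)\otimes_{\kappa(\fp)}C
\]
is a free $C$-module, and its localization $T_\fq/\fp^kT_\fq$ is flat over $C$. By (B), the map $P_\fp\to T_\fq$ is flat. As $\fq$ was arbitrary, $T$ is flat over $P$.

Now let $Q_\bullet\to T$ be a resolution over $P$. Its underlying complex is a free resolution of the flat $P$-module $T$, so it remains a resolution after any base change. Hence
\[
Q_\bullet^{(1)}\longrightarrow T^{(1)}\xrightarrow{\ F_{T/P}\ }T
\]
is a second resolution of $T$. By naturality, $F_{Q_\bullet/P}:Q_\bullet^{(1)}\to Q_\bullet$ is a map of resolutions, so by (C) it induces a quasi-isomorphism between two complexes computing $L_{T/P}$. This induced map is zero, because $d(ra^p)=0$ in $\Omega_{Q_i/P}$ for $r\in P$ and $a\in Q_i$. Thus $L_{T/P}$ is acyclic.
\end{proof}

\section{The factorization for relatively semiperfect maps}
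We now study the underived form of the relative Frobenius tower of \cite{Fin25}, with no regularity assumption on the base.

\begin{con}
\label{tower}
Let $P\to S$ be a relatively semiperfect map of Noetherian $F$-finite rings. Define the $P$-algebra
\[
T=\varprojlim\bigl(\cdots\xrightarrow{\ \pi_2\ }S^{(2)}\xrightarrow{\ \pi_1\ }S^{(1)}\xrightarrow{\ \pi_0\ }S\bigr).
\]
By \eqref{transition}, each $\pi_e$ is a base change of the surjection $\pi_0=F_{S/P}$. Hence all the $\pi_e$, and therefore all the projections $T\to S^{(e)}$, are surjective.
\end{con}

The following lemma identifies the kernels of these projections. The idea of describing them as Frobenius powers, and of deducing the Noetherian property from completeness, is Gabber's in the case of a polynomial ring $P$ over $\FF_p$; see \cite[Remark 13.6]{Gab04} and \cite[Section 3.1]{BBST26}.

\begin{lem}
\label{kernels}
For $T$ as in Construction \ref{tower}, there is a finitely generated ideal $J\subset T$ such that $\ker(T\to S^{(e)})=J^{[p^e]}$ for all $e\ge0$.
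\end{lem}
\begin{proof}
Write $K_e=\ker(T\to S^{(e)})$, so that $T=\varprojlim T/K_e$. Since $P$ is $F$-finite, $S^{(1)}$ is a finite $S$-algebra and hence Noetherian. We can therefore choose $y_1,\dots,y_m\in T$, with $m\ge1$, whose images $\bar y_i\in S^{(1)}$ generate $\ker\pi_0$. Put $J=(y_1,\dots,y_m)$.

By \eqref{transition} and the right exactness of base change, the ideal $\ker\pi_e$ is generated by the elements $\bar y_i\otimes1$. By \eqref{power}, these are the images of the $y_i^{p^e}$ in $S^{(e+1)}$. Taking preimages in $T$ gives
\begin{equation}
\label{step}
K_e=J^{[p^e]}+K_{e+1}\qquad\text{for all }e\ge0.
\end{equation}
In particular, $J^{[p^e]}\subset K_e$. Conversely, let $t\in K_e$. Applying \eqref{step} repeatedly, we find elements $a_{i,d}\in T$, for $d\ge e$, such that
\[
t\equiv\sum_{d=e}^{N}\sum_{i=1}^m a_{i,d}\,y_i^{p^d}\pmod{K_{N+1}}\qquad\text{for all }N\ge e.
\]
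For $d>e$ we have $p^d-p^e\ge p^{d-1}$, and so $y_i^{p^d-p^e}\in K_{d-1}$. The series $b_i=\sum_{d\ge e}a_{i,d}\,y_i^{p^d-p^e}$ therefore converge in $T=\varprojlim T/K_N$, and $t=\sum_ib_i\,y_i^{p^e}$ lies in $J^{[p^e]}$.
\end{proof}

\begin{prop}
\label{limit}
The ring $T$ of Construction \ref{tower} is Noetherian, $F$-finite, and relatively perfect over $P$.
\end{prop}
\begin{proof}
Let $J=(y_1,\dots,y_m)$ be as in Lemma \ref{kernels}, so that $T/J^{[p^e]}=S^{(e)}$. Since $J^{mp^e}\subset J^{[p^e]}\subset J^{p^e}$, the ideals $J^{[p^e]}$ define the $J$-adic topology. Thus $T$ is $J$-adically complete with $T/J=S$, and $T$ is Noetherian by (A).

As $P$ is $F$-finite, $T^{(1)}$ is a finite $T$-module through its first factor. By (A) again, it is $J$-adically complete, which means that
\[
T^{(1)}\cong\varprojlim_e T^{(1)}/J^{[p^e]}T^{(1)}=\varprojlim_e\,(S^{(e)})^{(1)}=\varprojlim_e S^{(e+1)}.
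\]
The transition maps on the right are $(\pi_e)^{(1)}=\pi_{e+1}$. By naturality of the relative Frobenius and \eqref{transition}, this isomorphism identifies $F_{T/P}$ with the limit of the maps $F_{S^{(e)}/P}=\pi_e$. That limit is the shift
\[
\varprojlim_eS^{(e+1)}\longrightarrow\varprojlim_eS^{(e)},\qquad(t_1,t_2,\dots)\longmapsto(\pi_0(t_1),t_1,t_2,\dots),
\]
which is bijective. So $T$ is relatively perfect over $P$.

Finally, the Frobenius of $T$ is the finite map $T\to T^{(1)}$, $t\mapsto t\otimes1$, followed by the isomorphism $F_{T/P}$. Hence $T$ is $F$-finite.
\end{proof}

\begin{ex}
If $S=P/I$, then $S^{(e)}=P/I^{[p^e]}$ and $T$ is the $I$-adic completion of $P$. In this case, our use of the completeness of $T^{(1)}$ amounts to the familiar proof that completions of Noetherian $F$-finite rings are relatively perfect; compare \cite[Section 2]{CS25}.

Already here the ordinary and the derived towers differ. For $P=\FF_p[\epsilon]/(\epsilon^2)$, $S=\FF_p$ and $e\ge1$, we have $S^{(e)}=P$, whereas $S\otimes^L_{P,F^e}P$ has nonzero cohomology in every degree $\le0$.
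\end{ex}

\section{The factorization for arbitrary maps}
It remains to make a given map relatively semiperfect. As in \cite{Fin25}, this is done by adjoining finitely many variables.

\begin{con}
\label{general}
Let $f:R\to S$ be a map of Noetherian $F$-finite rings. Since $S$ is $F$-finite, there are $s_1,\dots,s_n\in S$ with $S=S^p[f(R),s_1,\dots,s_n]$. The polynomial ring $P=R[x_1,\dots,x_n]$ is Noetherian and $F$-finite, and we extend $f$ to $P\to S$ by $x_i\mapsto s_i$. The image of $F_{S/P}$ is a subring containing $S^p$, $f(R)$ and the $s_i$, so $S$ is relatively semiperfect over $P$. Construction \ref{tower} now gives maps
\[
R\longrightarrow P\longrightarrow T=\varprojlim_e\,S\otimes_{P,F^e}P\longrightarrow S
\]
with composite $f$. Let $\varphi:R\to T$ be the composite of the first two, and let $\psi:T\to S$ be the third.
\end{con}

\begin{thm}
\label{maintheorem}
The factorization $f=\psi\circ\varphi$ of Construction \ref{general} has all the properties required in Theorem \ref{introthm}. More precisely, $T$ is Noetherian and $F$-finite, $\psi$ is surjective, and $\varphi$ is flat with $L_{T/R}\simeq T^{\oplus n}[0]$.
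\end{thm}
\begin{proof}
We saw in Construction \ref{tower} that $\psi$ is surjective. By Proposition \ref{limit}, the ring $T$ is Noetherian, $F$-finite, and relatively perfect over $P$. By Proposition \ref{acyclic}, it is flat over $P$, hence over $R$, and $L_{T/P}$ is acyclic. The fiber sequence for $R\to P\to T$ now gives
\[
L_{T/R}\simeq L_{P/R}\otimes^L_PT\simeq T^{\oplus n}[0],
\]
since $P$ is a polynomial ring in $n$ variables over $R$. In particular, $\varphi$ is $L$-smooth.
\end{proof}

This completes the proof of Theorem \ref{introthm}. The result is also phrased in \cite{BF25} in terms of regular maps, that is, flat maps with geometrically regular fibers. That form can be read off from the construction using Kunz's theorem, which says that a Noetherian $\FF_p$-algebra is regular if and only if its Frobenius is flat \cite[Theorem 2.1]{Kun69}.

\begin{cor}
\label{regular}
The map $\varphi:R\to T$ of Construction \ref{general} is regular.
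\end{cor}
\begin{proof}
We know that $\varphi$ is flat. Let $k$ be a finite field extension of the residue field of a prime of $R$. The ring $T\otimes_Rk$ is finite over a localization of $T$, hence Noetherian. The relative Frobenius commutes with base change, so $T\otimes_Rk$ is relatively perfect over $P\otimes_Rk=k[x_1,\dots,x_n]$. Its Frobenius is therefore a base change of the flat Frobenius of $k[x_1,\dots,x_n]$. By Kunz's theorem, $T\otimes_Rk$ is regular.
\end{proof}

\begin{rem}
For $R=\FF_p$, the tower consists of the rings
\[
S^{(e)}=S[X_1,\dots,X_n]/(X_1^{p^e}-s_1,\dots,X_n^{p^e}-s_n),
\]
and $T$ is the ring constructed in \cite[Remark 13.6]{Gab04}, as observed in \cite{Fin25}. Theorem \ref{maintheorem} and Corollary \ref{regular} then say that $S$ is a quotient of a regular Noetherian $F$-finite ring, which is Gabber's theorem.
\end{rem}

\end{document}
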